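\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ink}{\mathcal I_{nk}}
\newcommand{\Y}{\mathcal Y_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Integrability and boundedness of dual solutions in the multistochastic Monge--Kantorovich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multistochastic $(n,k)$-problem one minimizes $\int c\,d\pi$ over measures on a product of $n$ spaces whose $k$-dimensional projections are all prescribed. Gladkov, Kolesnikov and Zimin proved that for reducible projections the dual problem is solvable in $L^1$. For a bounded continuous cost they obtained a bounded solution when $(n,k)=(3,2)$ and the projections are product measures. We find all triples $(n,k,p)$ for which an $L^p$ bound on the cost passes to the dual solution: this happens if and only if $p<\infty$ or $k\le 2$. For $3\le k<n$ and Lebesgue projections, the dual solutions of a generic continuous cost on $[0,1]^n$ lie in every $L^p$ with $p<\infty$, but none of them is bounded.
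\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the dual side of the multistochastic Monge--Kantorovich problem, introduced by Gladkov, Kolesnikov and Zimin in \cite{GKZ1} and developed in \cite{GKZ2}.

Recall the classical picture. Given two probability measures $\mu,\nu$ and a cost $c$, one minimizes $\int c\,d\pi$ over the couplings of $\mu$ and $\nu$. The dual problem is
\[
\int f\,d\mu+\int g\,d\nu\to\sup,\qquad f(x)+g(y)\le c(x,y).
\]
Under mild assumptions the supremum is attained, and the $c$-transform shows that a bounded cost has bounded potentials. The same is true for any number of one-dimensional marginals; see \cite{Kell,RR,Villani}.

In the multistochastic problem all $k$-dimensional marginals of a measure on a product of $n$ spaces are fixed. For $k\ge2$ the potentials share variables, and the classical argument breaks down. The main existence theorem of \cite{GKZ2} provides integrable potentials under an assumption called reducibility. Boundedness is obtained there for $(n,k)=(3,2)$ and product marginals, and the difficulty of passing to general $(n,k)$ is pointed out. Recent work \cite{GK} gives explicit solutions for further special costs in the $(3,2)$-problem. We know of no earlier general estimate beyond $L^1$ for $k\ge3$.

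We show that the existence theorem holds in every $L^p$ with $p<\infty$, for all $(n,k)$ and with no new assumption on the marginals. The endpoint $p=\infty$ holds for $k\le2$ and fails for every $k\ge3$.

Section 2 contains the definitions, the statements of the results, related work and open questions. In Section 3 we prove a moment inequality for nonnegative $(n,k)$-functions, using the hypergraph removal lemma. In Section 4 we deduce the estimates for dual solutions. Section 5 is devoted to unbounded solutions. In Section 6 we apply the results to the stability of the set of feasible measures.

\section{The multistochastic problem. Preliminaries, main results, and open questions}

We follow the terminology of \cite{GKZ2}. Let $X_1,\dots,X_n$ be Polish spaces, $X=\prod X_i$ and $1\le k<n$. Write $\Ink$ for the family of $k$-element subsets of $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$ put $X_S=\prod_{i\in S}X_i$. The projections to $X_S$ of a point $x$ and of a measure $\sigma$ are $x_S$ and $\sigma_S$. All sets and functions are Borel.

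Fix probability measures $\mu_\alpha$ on $X_\alpha$, $\alpha\in\Ink$. A probability measure $\pi$ on $X$ is \emph{uniting} if $\pi_\alpha=\mu_\alpha$ for all $\alpha$. The uniting measures form a weakly compact convex set $\Pi(\mu_\alpha)$.

\begin{definition}
A set is \emph{negligible} (of zero thickness, in the language of \cite{GKZ2}) if it is contained in $\bigcup_\alpha\{x: x_\alpha\in Y_\alpha\}$ with $\mu_\alpha(Y_\alpha)=0$. An \emph{$(n,k)$-function} is a sum $F(x)=\sum_{\alpha\in\Ink}f_\alpha(x_\alpha)$ with real-valued $f_\alpha\in L^1(\mu_\alpha)$. Functions that agree outside a negligible set are identified.
\end{definition}

The cost $c$ is always assumed to satisfy
\begin{equation}\label{eq:cost}
|c(x)|\le\sum_{\alpha\in\Ink}c_\alpha(x_\alpha),\qquad 0\le c_\alpha\in L^1(\mu_\alpha).
\end{equation}

\begin{problem}[Primal $(n,k)$-problem]
Find $P(c)=\inf\{\int c\,d\pi:\pi\in\Pi(\mu_\alpha)\}$.
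\end{problem}

\begin{problem}[Dual $(n,k)$-problem]
Find the supremum $D(c)$ of $\sum_\alpha\int f_\alpha\,d\mu_\alpha$ over the $(n,k)$-functions $F=\sum f_\alpha$ such that $F\le c$ outside a negligible set. A maximizer $F$ is called a \emph{dual solution}.
\end{problem}

This is the relaxed dual problem of \cite{GKZ2}. To have $F\le c$ everywhere, set $f_\alpha=-\infty$ on $Y_\alpha$. If $c$ and the $f_\alpha$ are bounded, a large negative constant suffices.

\begin{definition}
The family $\{\mu_\alpha\}$ is \emph{reducible} if there are a uniting measure $\mu$, a product probability measure $\nu=\nu_1\otimes\dots\otimes\nu_n$ and constants $0<m\le M$ with
\begin{equation}\label{eq:red}
m\nu\le\mu\le M\nu .
\end{equation}
\end{definition}

\subsection{Solvability of the dual problem}

The following results are known.

\begin{theorem}[{\cite[Sections 4.2, 5.2, 6.1]{GKZ2}}]\label{thm:GKZ}
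\leavevmode
\begin{enumerate}
\item[(i)] If $\Pi(\mu_\alpha)\neq\varnothing$ and $c$ is bounded and continuous, then $P(c)=D(c)$.
\item[(ii)] If $\{\mu_\alpha\}$ is reducible and \eqref{eq:cost} holds, then a dual solution exists.
\item[(iii)] If $(n,k)=(3,2)$, $\mu_{ij}=\mu_i\otimes\mu_j$ and $c\ge0$ is bounded and continuous, then every dual solution satisfies $F\ge-12\|c\|_\infty$ almost everywhere with respect to $\mu_1\otimes\mu_2\otimes\mu_3$.
\end{enumerate}
\end{theorem}

Reducibility cannot be omitted in (ii), even for a bounded continuous cost \cite[Section 5.3]{GKZ2}. Our main result extends (ii) and (iii) to their full range.

\begin{theorem}\label{thm:main}
Let $1\le k<n$ and $1\le p\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every reducible family $\{\mu_\alpha\}$ and every cost satisfying \eqref{eq:cost} with $c_\alpha\in L^p(\mu_\alpha)$, there is a dual solution $\sum f_\alpha$ with $f_\alpha\in L^p(\mu_\alpha)$.
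\item[(b)] Either $p<\infty$ or $k\le2$.
\end{enumerate}
\end{theorem}

It follows from Theorem \ref{thm:GKZ}(ii) and the more precise Theorems \ref{thm:Lp}, \ref{thm:two} and \ref{thm:generic} below.

For $1\le p<\infty$ let $\Y$ be the class of nonzero convex functions $\Phi\colon[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$ and $\Phi(\lambda t)\le\lambda^p\Phi(t)$ for all $\lambda\ge1$. The basic example is $\Phi(t)=t^p$.

\begin{theorem}\label{thm:Lp}
Assume \eqref{eq:cost} and \eqref{eq:red}. Every dual solution has a representation $F=\sum f_\alpha$ such that, for all $1\le p<\infty$ and $\Phi\in\Y$,
\[
\sum_\alpha\int\Phi(|f_\alpha|)\,d\mu_\alpha\le C\sum_\alpha\int\Phi(c_\alpha)\,d\mu_\alpha,
\qquad C=C(n,k,p,m,M).
\]
\end{theorem}

A choice of representation is necessary, since a function of one variable can be moved from one $f_\alpha$ to another. The core of the proof is the following inequality.

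\begin{theorem}\label{thm:compare}
Assume \eqref{eq:red}. Let $\pi\in\Pi(\mu_\alpha)$ and $\Phi\in\Y$, and let $G$ be an $(n,k)$-function with $G\ge0$ $\nu$-almost everywhere. Then
\[
\int\Phi(G)\,d\nu\le C\int\Phi(|G|)\,d\pi,\qquad C=C(n,k,p,m,M).
\]
\end{theorem}

Note that $\pi$ may be singular with respect to $\nu$.

\subsection{Boundedness and unboundedness}

\begin{theorem}\label{thm:two}
Let $k\le2$, assume \eqref{eq:red}, and let $c$ be bounded and measurable. Every dual solution has a representation $F=\sum f_\alpha$ with $|f_\alpha|\le C(n,m,M)\|c\|_\infty$.
\end{theorem}

\begin{theorem}\label{thm:generic}
Let $3\le k<n$ and $X_i=[0,1]$, and let every $\mu_\alpha$ be Lebesgue measure. The costs that admit an essentially bounded dual solution form a meagre subset of $C([0,1]^n)$.
\end{theorem}

\subsection{Relation to other problems}

For product marginals, the uniting measures are the $k$-wise independent distributions. One may ask how far an almost $k$-wise independent distribution can be from an exact one. For bits this was studied in \cite{AGM,OZ}. Bounds for larger alphabets appear in \cite[Theorem 4.11]{CDX} and \cite[Appendix B.4]{ACLM}, with constants that grow with the alphabet. The next result has no such dependence, although, unlike those bounds, it gives no useful dependence on $n$. Here $\|\cdot\|$ is the total variation norm.

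\begin{corollary}\label{cor:stab}
Assume \eqref{eq:red}, and let $0<\theta<1$. For every probability measure $\gamma$ on $X$,
\[
\min_{\pi\in\Pi(\mu_\alpha)}\|\pi-\gamma\|\le C\Bigl(\sum_\alpha\|\gamma_\alpha-\mu_\alpha\|\Bigr)^{\theta},\qquad C=C(n,k,\theta,m,M).
\]
For $k\le2$ one may take $\theta=1$. For $3\le k<n$ the estimate with $\theta=1$ is false, already for uniform marginals on finite sets.
\end{corollary}

Our constants for finite $p$ come from the removal lemma, and we do not determine the exact tail of a dual solution. We also do not address regular costs.

\medskip\noindent{\bf Open problem 1.} Let $k\ge3$, and let the marginals be reducible and the cost bounded. Is $\exp(|F|^\eps)$ integrable for some $\eps>0$?

\medskip\noindent{\bf Open problem 2.} In the setting of Theorem \ref{thm:generic}, does every Lipschitz cost admit a bounded dual solution?

\section{Nonnegative $(n,k)$-functions}

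\subsection{Definitions and basic facts}

In this section $\nu$ is a product probability measure. The notions of negligible set and $(n,k)$-function refer to its projections $\nu_\alpha$; under \eqref{eq:red} this changes nothing. We allow $k=0$, in which case the $(n,k)$-functions are the constants. A measure $\pi\ge0$ on $X$ is \emph{dominated} if $\pi_\alpha\le\nu_\alpha$ for all $\alpha\in\Ink$.

Fix $\Phi\in\Y$ and put
\[
I_\sigma(g)=\int\Phi(|g|)\,d\sigma,\qquad I=I_\nu,\qquad g^-=\max(-g,0).
\]
The symbol $C_0$ denotes constants that depend only on $n,k,p$ and may change from line to line. We use Jensen's inequality and the bounds
\[
I_\sigma(g_1+\dots+g_r)\le r^p\sum_j I_\sigma(g_j),\qquad I_\sigma(\lambda g)\le\lambda^pI_\sigma(g)\quad(\lambda\ge1)
\]
without comment.

Let $E_S$ be integration with respect to $\nu$ over the variables outside $S$. The Hoeffding components \cite{Hoef} of a function $H$ are
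\[
H_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}E_TH .
\]
If $h$ depends only on $x_\alpha$, then $h_S=0$ for $S\not\subseteq\alpha$, and $h=\sum_{S\subseteq\alpha}h_S$ $\nu_\alpha$-almost everywhere. Hence every $(n,k)$-function satisfies, outside a negligible set,
\begin{equation}\label{eq:hoef}
H=\sum_{|S|\le k}H_S=\sum_{\alpha\in\Ink}h_\alpha,\qquad
h_\alpha=\sum_{S\subseteq\alpha}\binom{n-|S|}{k-|S|}^{-1}H_S .
\end{equation}
For every dominated $\pi$ it follows that
\begin{equation}\label{eq:basic}
I(H_S)\le C_0I(H),\qquad I(h_\alpha)\le C_0I(H),\qquad I_\pi(H)\le C_0I(H).
\end{equation}

Multiplying an $(n,k)$-function by an indicator usually destroys its form. The next lemma shows that for suitable thin sets the form can be restored with a small error.

\begin{lemma}[Localization]\label{lem:loc}
Let $\varnothing\ne T\subseteq[n]$ and $L\ge1$, let $w\ge0$ be an integrable function of $x_T$, and put
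\[
A=\{x: w(x_T)>L\,E_{T\setminus\{i\}}w(x)\ \text{ for all } i\in T\}.
\]
For an $(n,k)$-function $H$ define the $(n,k)$-function
\[
H^A=\one_A\sum_{S\supseteq T,\ |S|\le k}H_S .
\]
Then $I(H^A-\one_AH)\le C_0I(H)/L$.
\end{lemma}

\begin{proof}
The difference $\one_AH-H^A$ is the sum of the functions $\one_AH_S$ with $S\not\supseteq T$. For such an $S$ choose $i\in T\setminus S$. By Markov's inequality, almost every section of $A$ in the variable $x_i$ has $\nu_i$-measure at most $1/L$. Since $H_S$ does not depend on $x_i$, we get $I(\one_AH_S)\le I(H_S)/L$.
\end{proof}

\subsection{The removal lemma}

We use the hypergraph removal lemma of Gowers \cite{Gowers} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS}, in the partite form given by Tao.

\begin{theorem}[{\cite[Corollary 1.14]{Tao}}]\label{thm:removal}
For every $\eps>0$ there is $\delta=\delta(n,k,\eps)>0$ with the following property. Let the $X_i$ be finite with uniform measures $\nu_i$, let $U_\alpha\subseteq X_\alpha$, and put $U=\{x:x_\alpha\in U_\alpha\text{ for all }\alpha\in\Ink\}$. If $\nu(U)\le\delta$, then one can delete from each $U_\alpha$ a subset of $\nu_\alpha$-measure at most $\eps$ so that $U$ becomes empty.
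\end{theorem}

\begin{lemma}\label{lem:removal}
For every $\eps>0$ there is $\delta=\delta(n,k,\eps)>0$ such that, for arbitrary $(X_i,\nu_i)$ and every set $U$ of the above form, $\nu(U)<\delta$ implies $\pi(U)\le\eps$ for all dominated $\pi$.
\end{lemma}

\begin{proof}
Changing each $U_\alpha$ on a set of measure $\eta$ changes $\nu(U)$ and $\pi(U)$ by at most $\binom nk\eta$. So we may approximate the $U_\alpha$ by finite unions of boxes and assume that the $X_i$ are finite.

Choose a product probability measure $\nu'$ with rational weights and $\nu/2\le\nu'\le2\nu$. Split the points of each $X_i$ into pieces of equal $\nu_i'$-mass, and spread $\pi$ evenly over the resulting pieces. Now $\nu'$ is uniform, $\nu'(U)<2\delta$ and $\pi_\alpha\le2\nu'_\alpha$. If $\delta$ is small, Theorem \ref{thm:removal} covers $U$ by cylinders over sets of $\nu'_\alpha$-measure at most $\eps/(2\binom nk)$. Hence $\pi(U)\le\eps$.
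\end{proof}

\subsection{Transfer of approximate positivity}

A function that is nearly nonnegative for $\nu$ need not be so for a singular measure. For $(n,k)$-functions and dominated measures it is.

\begin{proposition}\label{prop:transfer}
For $0\le k<n$, $1\le p<\infty$ and $\eps>0$ there is $C=C(n,k,p,\eps)$ such that
\begin{equation}\label{eq:transfer}
I_\pi(H^-)\le\eps I(H)+C\,I(H^-)
\end{equation}
for all product spaces, all $\Phi\in\Y$, all dominated $\pi$ and all $(n,k)$-functions $H$ with $I(H)<\infty$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $n$ at once. The case $k=0$ is clear. Let $k\ge1$.

\medskip\noindent\emph{Step 1: functions whose terms share a variable.}
Let $1\le|T|\le k$, and let $H$ be a sum of integrable functions of $x_S$ with $S\supseteq T$, $|S|\le k$. Disintegrate $\pi=\nu_T(dx_T)\,\pi^{x_T}$. For almost every $x_T$, the function $H(x_T,\cdot)$ is an $(n-|T|,k-|T|)$-function, and $\pi^{x_T}$ is dominated in the corresponding sense. Applying the induction hypothesis and integrating in $x_T$, we obtain \eqref{eq:transfer} for $H$.

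\medskip\noindent\emph{Step 2: an auxiliary scale of inequalities.}
Put $W_TH=(E_T|H|^{1/2})^2$. Then $I(W_TH)\le I(H)$ and $W_T(g+g')\le2W_Tg+2W_Tg'$. List the subsets of $[n]$ in order of nondecreasing size: $T_1=\varnothing,\dots,T_{2^n}=[n]$. Let $(Q_j)$ be the assertion that for every $\eps>0$ there is $C=C(n,k,p,\eps)$ such that
\[
I_\pi(H^-)\le\eps I(H)+C\,I(H^-)+C\sum_{i\le j}I(W_{T_i}H)
\]
for all data as in the proposition. Since $W_{[n]}H=|H|$, the assertion $(Q_{2^n})$ follows from \eqref{eq:basic}. Our goal is $(Q_0)$.

\medskip\noindent\emph{Step 3: $(Q_j)$ implies $(Q_{j-1})$ for $j\ge2$.}
Apply Lemma \ref{lem:loc} with $T=T_j$ and $w=E_T|H|^{1/2}$. Put $R=H^A-\one_AH$ and
\[
H'=H^A=\one_AH+R,\qquad H''=H-H^A=\one_{A^c}H-R.
\]
Both are $(n,k)$-functions, and $I(R)\le C_0I(H)/L$. Hence
\[
I(H')+I(H'')\le C_0I(H),\qquad I(H'^-)+I(H''^-)\le C_0\bigl(I(H^-)+I(H)/L\bigr).
\]
For $i<j$ we have $W_{T_i}(\one_{A^c}H)\le W_{T_i}H$. Since $A$ depends only on $x_T$, its definition gives
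\[
W_T(\one_{A^c}H)=\one_{A^c}W_TH\le L^2\max_{l\in T}W_{T\setminus\{l\}}H .
\]
All the sets $T\setminus\{l\}$ precede $T$ in our list. Therefore
\[
\sum_{i\le j}I(W_{T_i}H'')\le C_0L^{2p}\sum_{i<j}I(W_{T_i}H)+C_0I(H)/L .
\]
Apply $(Q_j)$ to $H''$ and Step 1 to $H'$, which is zero if $|T|>k$. As $H^-\le H'^-+H''^-$, we obtain
\[
I_\pi(H^-)\le(C_0\eps+C/L)\,I(H)+C\,I(H^-)+CL^{2p}\sum_{i<j}I(W_{T_i}H),
\]
with $C$ independent of $L$. Taking $L\ge C/\eps$ proves $(Q_{j-1})$.

\medskip\noindent\emph{Step 4: $(Q_1)$ implies $(Q_0)$.}
We may assume $I(H)>0$. Choose $s$ with $\Phi(s)=I(H)$, and replace $H$ by $H/s$ and $\Phi$ by $\Phi(s\,\cdot)/\Phi(s)$. Thus $I(H)=\Phi(1)=1$. In particular $t\le\Phi(t)\le t^p$ for $t\ge1$, and $t^p\le\Phi(t)\le t$ for $t\le1$.

Let $0<\eps<1$. It suffices to find $\delta=\delta(n,k,p,\eps)>0$ such that
\begin{equation}\label{eq:goal}
I(H^-)\le\delta\quad\Longrightarrow\quad I_\pi(H^-)\le C_0\eps .
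\end{equation}
Indeed, if $I(H^-)>\delta$, then \eqref{eq:basic} gives $I_\pi(H^-)\le C_0I(H^-)/\delta$.

Write $H=\sum h_\alpha$ as in \eqref{eq:hoef}, and let $J\ge2$ be an integer. By \eqref{eq:basic} and the pigeonhole principle, some $K\in\{J,J^2,\dots,J^J\}$ satisfies
\[
\sum_\alpha I\bigl(h_\alpha\one_{\{K/J<|h_\alpha|\le K\}}\bigr)\le C_0/J .
\]
Put
\[
B=\{\max_\alpha|h_\alpha|>K\},\qquad H_1=\sum_\alpha h_\alpha\one_{\{|h_\alpha|\le K\}},\qquad H_2=H-H_1 .
\]
For $\sigma=\nu$ and for $\sigma=\pi$ we have $\sigma(B)\le C_0/\Phi(K)$. By convexity of $\Phi$,
\begin{equation}\label{eq:gap}
I_\sigma(\one_BH_1)\le\frac{C_0}J+C_0\frac{\Phi(K/J)}{\Phi(K)}\le\frac{C_0}J .
\end{equation}
The $(n,k)$-function $H_2$ equals $\one_BH-\one_BH_1$. Hence $I(H_2)\le C_0$ and $I(H_2^-)\le C_0(\delta+1/J)$. By the Cauchy--Schwarz inequality,
\[
W_\varnothing H_2\le\nu(B)\int|H_2|\,d\nu\le C_0/J,
\]
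so that $I(W_\varnothing H_2)\le C_0/J$. Apply $(Q_1)$ to $H_2$. Since $\one_BH^-\le H_2^-+\one_B|H_1|$, the bound \eqref{eq:gap} yields
\[
I_\pi(\one_BH^-)\le C_0\eps+C(\delta+1/J),
\]
with $C$ independent of $J$ and $\delta$. Fix $J\ge C/\eps$ and require $\delta\le1/J$. The right-hand side is then at most $C_0\eps$.

It remains to consider $B^c$, where $|H|\le\binom nkJ^J$. Divide $[-K,K]$ into intervals of length at most $\eps/(2\binom nk)$. Specifying the interval that contains each $h_\alpha$ divides $B^c$ into sets $U$ of the form considered in Lemma \ref{lem:removal}. Their number is bounded in terms of $n,k,\eps,J$.

If $H<-\eps$ at some point of $U$, then $H<-\eps/2$ throughout $U$, and so $\nu(U)\le\delta(2/\eps)^p$. By Lemma \ref{lem:removal}, for $\delta$ small enough all such sets together contribute at most $\eps$ to $I_\pi(H^-)$. On the remaining sets $\Phi(H^-)\le\Phi(\eps)\le\eps$. This proves \eqref{eq:goal}.
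\end{proof}

\subsection{Comparison of moments}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
In terms of the right derivative, the growth condition in the definition of $\Y$ reads $t\Phi'(t)\le p\Phi(t)$. Hence the functions $\int_0^t\Phi'(\min(s,r))\,ds$ belong to $\Y$. They grow linearly and increase to $\Phi$ as $r\to\infty$. By monotone convergence we may therefore assume $I(G)<\infty$.

Below, $C_1$ depends only on $n,k,p,m,M$, and $C$ may also depend on $\eps$. Put $g_T=E_TG\ge0$ and $a_j=\max_{|T|\le j}I(g_T)$. First,
\begin{equation}\label{eq:mean}
g_\varnothing\le\frac1m\int G\,d\mu=\frac1m\int G\,d\pi,
\end{equation}
so $a_0\le C_1I_\pi(G)$.

Let $1\le|T|=j\le k$. Apply Lemma \ref{lem:loc} with $w=g_T$, and write
\[
G^A=\one_AG+R,\qquad G''=G-G^A=\one_{A^c}G-R .
\]
Since $G\ge0$, we have $I(G''^-)\le I(R)\le C_0I(G)/L$. The measure $\pi/M$ is dominated. By Proposition \ref{prop:transfer}, for every $\eps>0$ we can choose $L=L(n,k,p,\eps)$ so that
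\begin{equation}\label{eq:small}
I_\pi(G''^-)+I_\mu(R)\le C_1\eps I(G).
\end{equation}

Every term of $G^A$ depends on at most $k$ variables, and these include $x_T$. Since $\pi$ and $\mu$ have the same $k$-dimensional projections,
\[
\mathbb E_\pi[G^A\mid x_T]=\mathbb E_\mu[G^A\mid x_T].
\]
On the left we use $G^A\le|G|+G''^-$. On the right we use $\mathbb E_\mu[G\mid x_T]\ge(m/M)g_T$, which follows from \eqref{eq:red} and $G\ge0$. This gives
\[
\frac mM\,\one_Ag_T\le\mathbb E_\pi\bigl[\,|G|+G''^-\mid x_T\bigr]+\mathbb E_\mu\bigl[\,|R|\mid x_T\bigr].
\]
By Jensen's inequality and \eqref{eq:small}, $I(\one_Ag_T)\le C_1I_\pi(G)+C_1\eps I(G)$. Outside $A$ we have $g_T\le L\max_{i\in T}g_{T\setminus\{i\}}$. Thus, after renaming $\eps$,
\[
a_j\le\eps I(G)+C\bigl(I_\pi(G)+a_{j-1}\bigr)\qquad\text{for every }\eps>0 .
\]
Induction on $j$, with $\eps/C$ in place of $\eps$ in the bound for $a_{j-1}$, shows that for every $\eps>0$ there is $C$ with $a_k\le\eps I(G)+C\,I_\pi(G)$. Finally, $I(G)\le C_0a_k$ by \eqref{eq:hoef}. Taking $\eps=1/(2C_0)$ completes the proof.
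\end{proof}

\section{Estimates of dual solutions}

\subsection{Integrability in the general case}

For a measurable cost the primal problem may have no solution. The following substitute for complementary slackness is enough for us.

\begin{lemma}\label{lem:slack}
Let $\Pi(\mu_\alpha)\ne\varnothing$, let $\Psi=\sum c_\alpha$ be as in \eqref{eq:cost}, and let $F$ be a dual solution. Then there is $\pi\in\Pi(\mu_\alpha)$ such that $F\ge-\Psi$ $\pi$-almost everywhere.
\end{lemma}

\begin{proof}
Put $\tilde c=\max(F,-\Psi)$. Outside a negligible set $F\le\tilde c\le c$, so $F$ is also a dual solution for $\tilde c$.

Approximating all $f_\alpha$ and $c_\alpha$ in $L^1(\mu_\alpha)$ by bounded continuous functions, we obtain bounded continuous costs $\tilde c_j$ with
\[
|\tilde c-\tilde c_j|\le\sum_\alpha u^j_\alpha(x_\alpha),\qquad \eta_j:=\sum_\alpha\int u^j_\alpha\,d\mu_\alpha\to0 .
\]
Passing from $\tilde c$ to $\tilde c_j$ changes both $P$ and $D$ by at most $\eta_j$. So $P(\tilde c)=D(\tilde c)$ by Theorem \ref{thm:GKZ}(i). Moreover, $\pi\mapsto\int\tilde c\,d\pi$ is a uniform limit of continuous functions on the compact set $\Pi(\mu_\alpha)$, so it attains its minimum. A minimizer $\pi$ satisfies $\int\tilde c\,d\pi=\int F\,d\pi$. Hence $F=\tilde c\ge-\Psi$ $\pi$-almost everywhere.
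\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Take $\pi$ from Lemma \ref{lem:slack}. The $(n,k)$-function $G=\Psi-F$ is nonnegative outside a negligible set, and $G\le2\Psi$ $\pi$-almost everywhere. By Theorem \ref{thm:compare},
\[
I(G)\le C\,I_\pi(2\Psi)\le C'\sum_\alpha\int\Phi(c_\alpha)\,d\mu_\alpha .
\]
A bound of the same form holds for $I(\Psi)$, hence for $I(F)$. By \eqref{eq:basic} and \eqref{eq:red}, the representation \eqref{eq:hoef} of $F$ has the required property.
\end{proof}

\subsection{Boundedness for $k\le2$}

Like the proof of Theorem \ref{thm:GKZ}(iii), the argument compares the optimal plan with a product measure after fixing one coordinate and then two.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Normalize $\|c\|_\infty\le1/2$, take $\Psi=1/2$ in Lemma \ref{lem:slack}, and put $G=1/2-F$. Then $G\ge0$ $\nu$-almost everywhere and $G\le1$ $\pi$-almost everywhere. By \eqref{eq:hoef} it suffices to bound $G$ from above. Put $g_T=E_TG\ge0$. By \eqref{eq:mean}, $g_\varnothing\le1/m$.

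If $k=1$, then $G=\sum g_i-(n-1)g_\varnothing$. Hence $g_i\le1+(n-1)g_\varnothing$ almost everywhere, and $G$ is bounded.

Let $k=2$ and $q=\binom{n-1}2$. Now \eqref{eq:hoef} reads
\begin{equation}\label{eq:two}
G=\sum_{i<j}g_{ij}-(n-2)\sum_ig_i+qg_\varnothing .
\end{equation}
Given $x_1$, every term on the right has the same conditional expectation under $\pi$ and $\mu$, except possibly the $q$ terms $g_{ij}$ with $1<i<j$. These are nonnegative. With $\rho=d\mu_1/d\nu_1\le M$ we get
\[
1\ge\mathbb E_\pi[G\mid x_1]\ge\mathbb E_\mu[G\mid x_1]-\sum_{1<i<j}\mathbb E_\mu[g_{ij}\mid x_1]
\ge\frac{mg_1-qMg_\varnothing}{\rho}.
\]
Thus $g_1\le\beta:=(M/m)(1+qg_\varnothing)$, and likewise every $g_i\le\beta$. By \eqref{eq:two}, $\pi$-almost everywhere
\[
g_{ij}\le1+(n-2)(g_i+g_j)+(n-2)^2\beta-qg_\varnothing .
\]
This inequality involves only $x_i$ and $x_j$, so it holds $\nu_{ij}$-almost everywhere. Substituting it into \eqref{eq:two} gives
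\begin{equation}\label{eq:explicit}
G\le\binom n2+\binom{n+1}2(n-2)^2\beta-\Bigl(\binom n2-1\Bigr)qg_\varnothing .\qedhere
\end{equation}
\end{proof}

\begin{remark}
For $n=3$ and $m=M=1$, the bound \eqref{eq:explicit} is $G\le9+4g_\varnothing\le13$. Applied to $G=1-F$ with $0\le c\le1$, it recovers the constant $12$ of Theorem \ref{thm:GKZ}(iii).
\end{remark}

\section{Unbounded dual solutions for $k\ge3$}

We construct, on finite sets, nonnegative $(n,k)$-functions that are at most $1$ on the support of a uniting measure but take arbitrarily large values elsewhere. Until Section 5.4, $V=V_1\times\dots\times V_n$ is finite, $\nu$ is uniform and $\mu_\alpha=\nu_\alpha$.

\subsection{Rigid sets}

\begin{definition}
A set $Z\subseteq V$ is \emph{$k$-rigid} if it carries a uniting measure $\pi$ such that no nonzero $(n,k)$-function vanishes on $\operatorname{supp}\pi$. We call $\pi$ a \emph{witness}. For $(n,k)=(2,1)$ we speak of a \emph{rigid relation}.
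\end{definition}

The whole of $V$ is $k$-rigid, and so is every superset of a $k$-rigid set. For $N\ge2$ put
\[
\Gamma_j=\{(y_1,y_2)\in\Z_{2N}^2: y_1-y_2\in\{2j,2j+1\}\},\qquad 0\le j<N .
\]
These sets partition $\Z_{2N}^2$, and each has density $1/N$. Each is a rigid relation, witnessed by its uniform measure: if $u(y_1)+v(y_2)$ vanishes on $\Gamma_j$, then $u$ and $v$ are constant.

When $n=4$ we write points of $V$ as $(a,b)$, with $a\in V_1\times V_2$ and $b\in V_3\times V_4$.

\begin{lemma}\label{lem:rigid}
Let $Z\subseteq V$ be $k$-rigid with witness $\pi$.
\begin{enumerate}
\item[(a)] Let $\sigma$ be a signed measure on $V$ of total mass zero. For all small $t$ there is a probability measure with the same support as $\pi$ and the same $k$-dimensional projections as $\nu+t\sigma$.
\item[(b)] If $R_z\subseteq\prod Y_i$ is $k$-rigid for each $z\in Z$, then $\{(z,y):z\in Z,\ y\in R_z\}$ is $k$-rigid in $\prod(V_i\times Y_i)$.
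\item[(c)] If $(n,k)=(4,3)$, then every section $Z_a=\{b:(a,b)\in Z\}$ is a rigid relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction to $\operatorname{supp}\pi$ is injective on $(n,k)$-functions. So on these functions the functional $H\mapsto\int H\,d\sigma$ is represented by a signed measure $\sigma'$ on $\operatorname{supp}\pi$. Take $\pi+t\sigma'$.

(b) Let $\pi_z$ be a witness for $R_z$. The measure $\pi(z)\pi_z(y)$ is uniting. If an $(n,k)$-function $H$ vanishes on its support, then $H(z,\cdot)=0$ for all $z\in\operatorname{supp}\pi$. Hence $H(\cdot,y)=0$ for all $y$.

(c) The conditional measure $\pi(\cdot\mid a)$ has uniform marginals. If $u(x_3)+v(x_4)$ vanishes on its support, then the $(4,3)$-function $\one_{\{a\}}(x_1,x_2)\,(u(x_3)+v(x_4))$ vanishes on $\operatorname{supp}\pi$, and so it is zero.
\end{proof}

The next lemma allows us to alter a rigid set over a sparse set of pairs $a$, subject only to a condition on the sections.

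\begin{lemma}\label{lem:sparse}
Let $n=4$, let $Z\subseteq V$ be $3$-rigid, and let $Z^*\subseteq V$ be a set all of whose sections $Z^*_a$ are rigid relations. For large $N$ the set
\[
\widehat Z=(Z^*\times\Gamma_0)\cup(Z\times\Gamma_0^c)
\]
is $3$-rigid in $(V_1\times\Z_{2N})\times(V_2\times\Z_{2N})\times V_3\times V_4$.
\end{lemma}

\begin{proof}
Let $\rho_a$ be a witness for $Z_a^*$, and put $\rho(a,b)=\nu_{12}(a)\rho_a(b)$. Then $\rho_{123}$ and $\rho_{124}$ are uniform. For large $N$, Lemma \ref{lem:rigid}(a) gives a probability measure $\pi'$ that has the support of a witness for $Z$ and the same three-dimensional projections as $\nu+(\nu-\rho)/(N-1)$. Let $\lambda$ and $\lambda'$ be the uniform probability measures on $\Gamma_0$ and $\Gamma_0^c$, and put
\[
\widehat\pi=\frac1N\,\rho\otimes\lambda+\frac{N-1}N\,\pi'\otimes\lambda' .
\]
Its projections to the factors $123$ and $124$ are uniform, because those of $\rho$ and $\pi'$ are. Its projections to $134$ and $234$ are uniform, because $\lambda$ and $\lambda'$ have uniform marginals and $(\rho+(N-1)\pi')/N$ is uniting.

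Suppose that a $(4,3)$-function $H(a,b,y)$ vanishes on $\operatorname{supp}\widehat\pi$. For $y\notin\Gamma_0$ the function $H(\cdot,\cdot,y)$ vanishes on $\operatorname{supp}\pi'$, hence identically. A mixed second difference of $H$ in $x_3$ and $x_4$ kills the terms $123$ and $124$. As a function of $y$ it therefore has the form $u(y_1)+v(y_2)$. It vanishes on $\Gamma_1$, hence for all $y$. Thus $H(a,\cdot,y)$ is always a $(2,1)$-function. For $y\in\Gamma_0$ it vanishes on $\operatorname{supp}\rho_a$, so it is zero.
\end{proof}

\subsection{The construction for the $(4,3)$-problem}

By Lemma \ref{lem:sparse}, we can raise a function by $1$ over a sparse set of pairs $a$, provided that its sections there have enough zeros. The zeros will be created by similar modifications in the variables $b$, and these need zeros of their own. This leads to a double recursion, for which we introduce some terminology.

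\begin{definition}
A \emph{state} $(V,G,A,B)$ consists of a finite product $V$ of four sets, a $(4,3)$-function $G\colon V\to\Z_{\ge0}$, and rigid relations $A\subseteq V_1\times V_2$, $B\subseteq V_3\times V_4$. We require that $\{G\le1\}$ be $3$-rigid and that $G=0$ on $A\times B$.

Consider a second state with $V'_i=V_i\times Y_i$, $A'=A\times A^Y$ and $B'=B\times B^Y$, where $A^Y$ and $B^Y$ are rigid relations. Denote by $a,b$ the images in $V$ of $a',b'$. Call $a'$ \emph{inherited} if $a\notin A$ or $a'\in A'$, and call $b'$ inherited if $b\notin B$ or $b'\in B'$. The second state is an \emph{extension} of the first if $G'(a',b')=G(a,b)$ whenever both $a'$ and $b'$ are inherited.
\end{definition}

A pair that is inherited with respect to two successive extensions taken together is inherited at each of the two stages. Hence an extension of an extension is an extension.

\begin{lemma}\label{lem:rec}
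Let $d\ge0$ be an integer and let $(V,G,A,B)$ be a state. For $r$ in a finite index set, let $a_r\in A$, and let $h_r$ be an integer-valued $(2,1)$-function on $V_3\times V_4$ such that
\[
h_r\in\{0,1\}\ \text{ on }B,\qquad G(a_r,\cdot)+d\,h_r\ge0\ \text{ on }V_3\times V_4 .
\]
Then there are an extension and rigid relations $R_r\subseteq Y_1\times Y_2$, disjoint from one another and from $A^Y$, such that
\begin{equation}\label{eq:rec}
G'\bigl((a_r,y),b'\bigr)=G(a_r,b)+d\,h_r(b)\qquad\text{for all }y\in R_r\text{ and all inherited }b'.
\end{equation}
The same holds with the roles of $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
We prove both versions together by induction on $d$. By symmetry it suffices to treat the first.

For $d=0$ take $Y_1=Y_2=\Z_{2N}$ with $N$ large, and let $Y_3,Y_4$ be single points. Put $G'=G$ and $A^Y=\Gamma_0$, and let the $R_r$ be distinct sets $\Gamma_j$ with $j\ne0$. This is a state by Lemma \ref{lem:rigid}(b).

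Assume the lemma for $d$, and let the hypotheses hold for $d+1$. Since $G\ge0$, they also hold for $d$.

\medskip\noindent\emph{Step 1: reaching level $d$.}
The induction hypothesis gives a state $(V',G',A',B')$ and relations $R_r$ satisfying \eqref{eq:rec}. Call the pairs $a'=(a_r,y)$ with $y\in R_r$ \emph{$r$-marked}. Marked pairs do not belong to $A'$. If $a'$ is $r$-marked and $b'\in B'$, then
\begin{equation}\label{eq:level}
G'(a',b')=d\,h_r(b).
\end{equation}

\medskip\noindent\emph{Step 2: creating zeros.}
For a marked pair $a'=(z_1,z_2)$ define a $(2,1)$-function on $V_1'\times V_2'$ by
\[
g_{a'}(x_1,x_2)=1-\one_{\{z_1\}}(x_1)-\one_{\{z_2\}}(x_2).
\]
It equals $-1$ at $a'$ and takes values in $\{0,1\}$ elsewhere, in particular on $A'$. Consider all $(a',b')$ such that $a'$ is $r$-marked for some $r$, $b'\in B'$ and $h_r(b)=1$. By \eqref{eq:level}, $G'(\cdot,b')+d\,g_{a'}\ge0$. So the interchanged induction hypothesis applies to the family $(b',g_{a'})$. It gives an extension $(V'',G'',A'',B'')$ of the state of Step 1, with $V''_i=V'_i\times Y'_i$, and rigid relations $R_{a'b'}\subseteq Y'_3\times Y'_4$.

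Let $a''$ lie over an $r$-marked pair $a'$. It is inherited in this second extension, because $a'\notin A'$. For $b'\in B'$ there are two cases.
\begin{itemize}
\item If $h_r(b)=1$, then $G''(a'',(b',y'))=d+d\,g_{a'}(a')=0$ for $y'\in R_{a'b'}$.
\item If $h_r(b)=0$, then $G''(a'',(b',y'))=G'(a',b')=0$ for $y'\in B^{Y'}$.
\end{itemize}
By Lemma \ref{lem:rigid}(b), the relation
\begin{equation}\label{eq:zeros}
\{b'': b'\in B',\ G''(a'',b'')=0\}
\end{equation}
is rigid. Moreover, for every $b''$ that is inherited with respect to the original state,
\begin{equation}\label{eq:kept}
G''(a'',b'')=G(a_r,b)+d\,h_r(b).
\end{equation}

\medskip\noindent\emph{Step 3: reaching level $d+1$.}
Put $h^*(a'',b'')=h_r(b)$ if $a''$ lies over an $r$-marked pair, and $h^*=0$ otherwise. This is a sum of a function of the factors $123$ and a function of the factors $124$.

We have $G''+h^*\ge0$. Indeed, if $b\in B$, then $h^*\ge0$. If $b\notin B$, then $b''$ is inherited, and we use \eqref{eq:kept} and the hypothesis for $d+1$.

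All sections of $Z^*=\{G''+h^*\le1\}$ are rigid. Over a marked pair the section contains \eqref{eq:zeros}. Over any other pair it is a section of $Z=\{G''\le1\}$, and Lemma \ref{lem:rigid}(c) applies. Take $N$ from Lemma \ref{lem:sparse}, append a coordinate in $\Z_{2N}$ to each of the first two factors, and put
\[
G'''=G''+h^*\,\one_{\Gamma_0},\qquad A'''=A''\times\Gamma_1,\qquad B'''=B''.
\]
Then $G'''$ is a nonnegative integer-valued $(4,3)$-function that vanishes on $A'''\times B'''$, and $\{G'''\le1\}=\widehat Z$ is $3$-rigid. So we have a state.

It extends the original state, because an inherited $a'''$ never lies over a marked pair. The relations $R_r\times(Y_1'\times Y_2')\times\Gamma_0$ are rigid, and they are disjoint from one another and from $A^Y\times A^{Y'}\times\Gamma_1$. By \eqref{eq:kept} they satisfy \eqref{eq:rec} with $d+1$.
\end{proof}

\subsection{Finite examples for all $3\le k<n$}

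\begin{proposition}\label{prop:finite}
Let $3\le k<n$ and $d\ge1$. There are a finite product $V$, an $(n,k)$-function $G\colon V\to\Z_{\ge0}$ and a point $v^*\in V$ such that $\{G\le1\}$ is $k$-rigid and $G(v^*)=d$.
\end{proposition}

\begin{proof}
For $(n,k)=(4,3)$, apply Lemma \ref{lem:rec} to the one-point state with $G=0$ and the single function $h\equiv1$. Appending a one-point factor passes from $(n,k)$ to $(n+1,k)$. It remains to pass from $(n,k)$ to $(n+1,k+1)$.

Let $\pi$ be a witness for $\{G\le1\}$, and let $L>|V|$. On $V\times[L]$ put $G'(x,y)=G(x)\one_{\{1\}}(y)$. Let $y$ be uniform. Given $y=1$ let $x$ have law $\pi$, and given $y\ne1$ let it have the strictly positive law $(L\nu-\pi)/(L-1)$. Then $x$ is uniform, and given $y$ any $k$ coordinates of $x$ are uniform. So we have a uniting measure for the $(n+1,k+1)$-problem, carried by $\{G'\le1\}$.

If an $(n+1,k+1)$-function $H$ vanishes on its support, then $H(\cdot,y)=0$ for $y\ne1$. Hence $H(\cdot,1)=H(\cdot,1)-H(\cdot,2)$ is an $(n,k)$-function. It vanishes on $\operatorname{supp}\pi$, so it is zero.
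\end{proof}

\begin{corollary}\label{cor:finite}
In the setting of Proposition \ref{prop:finite}, let $c_V=\one_{\{G=0\}}$ and $s=P(c_V)\in[0,1]$. The only dual solution for $c_V$ is $F=1-G$. For small $t>0$ there is a probability measure $\gamma_V$ with the same $k$-dimensional projections as $(1-t)\nu+t\delta_{v^*}$ such that
\begin{equation}\label{eq:gamma}
\int c_V\,d\gamma_V=(1-t)s+t(1-d).
\end{equation}
\end{corollary}

\begin{proof}
We have $F\le c_V$, with equality on $\{G\le1\}$. Hence $F$ and any witness $\pi$ are optimal, and $s=\int F\,d\nu$. Any other dual solution equals $c_V$ on $\operatorname{supp}\pi$, so it coincides with $F$. Take $\gamma_V$ from Lemma \ref{lem:rigid}(a). Then $\int c_V\,d\gamma_V=\int F\,d\gamma_V$, which gives \eqref{eq:gamma}.
\end{proof}

\subsection{Generic continuous costs}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\nu$ now be Lebesgue measure on $[0,1]^n$. Let $\mathcal C_K$ be the set of continuous costs that have a dual solution with $F\ge-K$ almost everywhere. It suffices to show that each $\mathcal C_K$ is nowhere dense.

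Suppose that a probability measure $\gamma$ has the same $k$-dimensional projections as $(1-t)\nu+t\tau$, where $0<t<1$ and $\tau$ is a probability measure with bounded density. For $c\in\mathcal C_K$, Theorem \ref{thm:GKZ}(i) gives $\int F\,d\nu=P(c)$. Since $\int c\,d\gamma\ge\int F\,d\gamma$, we get
\begin{equation}\label{eq:test}
\int c\,d\gamma-(1-t)P(c)\ge-tK .
\end{equation}
The left-hand side is continuous in $c$ for the uniform norm. So it suffices to find, near any continuous $c_0$, a continuous cost that violates \eqref{eq:test} for some $\gamma$ and $t$.

Fix $r>0$. Divide $[0,1]^n$ into $L^n$ equal cubes, indexed by $z\in[L]^n$, so that some step function $c_1(z)$ satisfies $|c_1-c_0|\le r$. Let $\pi_1$ be an optimal plan for $c_1$ on $[L]^n$ with uniform projections, and let $P_1$ be its cost. Choose $d$ with $P_1+r(1-d)<-K$, and take $V,c_V,s,t,\gamma_V$ from Corollary \ref{cor:finite}. Divide each cube into equal boxes indexed by $v\in V$, and put
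\[
\tilde c=c_1(z)+r\,c_V(v).
\]
The images of a uniting measure on $[L]^n$ and on $V$ are uniting. Hence $P(\tilde c)\ge P_1+rs$.

Let $\gamma$ be the measure $\pi_1\otimes\gamma_V$ spread uniformly over the boxes. It has the required projections, with $\tau$ uniform on the union of the boxes with $v=v^*$. By \eqref{eq:gamma},
\[
\int\tilde c\,d\gamma-(1-t)P(\tilde c)\le t\bigl(P_1+r(1-d)\bigr)<-tK .
\]

Finally, put $c=c_0+\chi\,(\tilde c-c_0)$. Here $\chi\colon[0,1]^n\to[0,1]$ is continuous, vanishes near the hyperplanes bounding the boxes, and equals $1$ at distance at least $\eta$ from them. Then $c$ is continuous and $\|c-c_0\|_\infty\le2r$. The one-dimensional projections of $\gamma$ and of all uniting measures have uniformly bounded densities. Therefore $\int c\,d\gamma\to\int\tilde c\,d\gamma$ and $P(c)\to P(\tilde c)$ as $\eta\to0$. For small $\eta$ the cost $c$ violates \eqref{eq:test}.
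\end{proof}

By the Baire category theorem, continuous costs without a bounded dual solution exist. This completes the proof of Theorem \ref{thm:main}.

\section{Stability of the set of uniting measures}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Put $\Delta=\sum_\alpha\|\gamma_\alpha-\mu_\alpha\|\le2\binom nk$. Let $\varphi_\alpha$ be the density of $\gamma_\alpha\wedge\mu_\alpha$ with respect to $\gamma_\alpha$, and let $\gamma'=\prod_\alpha\varphi_\alpha(x_\alpha)\cdot\gamma$. Then $\|\gamma-\gamma'\|\le\Delta$. Each measure $\ell_\alpha=\mu_\alpha-\gamma'_\alpha$ satisfies $0\le\ell_\alpha\le\mu_\alpha$ and has mass at most $\Delta$.

Let $c$ be continuous with $|c|\le1$, and put $p=1/(1-\theta)$. By Theorem \ref{thm:Lp}, or by Theorem \ref{thm:two} if $\theta=1$ and $k\le2$, there is a dual solution with $\|f_\alpha\|_{L^p(\mu_\alpha)}\le C$. Theorem \ref{thm:GKZ}(i) and H\"older's inequality give
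\[
P(c)=\int F\,d\gamma'+\sum_\alpha\int f_\alpha\,d\ell_\alpha\le\int c\,d\gamma+C'\Delta^\theta .
\]
Since $\Pi(\mu_\alpha)$ is convex and compact, the minimax theorem yields
\[
\min_{\pi}\|\pi-\gamma\|=\min_\pi\sup_{|c|\le1}\int c\,d(\pi-\gamma)=\sup_{|c|\le1}\Bigl(P(c)-\int c\,d\gamma\Bigr)\le C'\Delta^\theta .
\]

For $k\ge3$ take $\gamma=\gamma_V$ from Corollary \ref{cor:finite}. Then $\Delta\le2\binom nkt$. On the other hand, by \eqref{eq:gamma} every uniting $\pi$ satisfies
\[
\|\pi-\gamma_V\|\ge\int c_V\,d(\pi-\gamma_V)\ge t(d-1).
\]
As $d$ is arbitrary, no estimate with $\theta=1$ is possible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} N.~Alon, O.~Goldreich, Y.~Mansour. Almost $k$-wise independence versus $k$-wise independence. \emph{Inform. Process. Lett.} 88 (2003), 107--110.

\bibitem{ACLM} D.~Arvanitakis, V.~Chatziafratis, Y.~Luo, K.~Makarychev. Strong refutation of ordering, phylogenetic, and ordinary CSPs, and new satisfiability and refutation thresholds for triplet and quartet reconstruction. arXiv:2607.13817.

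\bibitem{CDX} S.~O.~Chan, T.~d'Orsi, J.~Xu. Strongly refuting random CSP without literals. arXiv:2604.27336.

\bibitem{GKZ1} N.~A.~Gladkov, A.~V.~Kolesnikov, A.~P.~Zimin. On multistochastic Monge--Kantorovich problem, bitwise operations, and fractals. \emph{Calc. Var. Partial Differential Equations} 58 (2019), 173.

\bibitem{GKZ2} N.~A.~Gladkov, A.~V.~Kolesnikov, A.~P.~Zimin. The multistochastic Monge--Kantorovich problem. \emph{J. Math. Anal. Appl.} 506 (2022), 125666. Section numbers refer to arXiv:2008.07926.

\bibitem{Gowers} W.~T.~Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.} 166 (2007), 897--946.

\bibitem{GK} D.~V.~Gvozdev, A.~V.~Kolesnikov. On pairwise independent and strongly correlated random variables. arXiv:2611.20365.

\bibitem{Hoef} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.

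\bibitem{Kell} H.~G.~Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 399--432.

\bibitem{NRS} B.~Nagle, V.~R\"odl, M.~Schacht. The counting lemma for regular $k$-uniform hypergraphs. \emph{Random Structures Algorithms} 28 (2006), 113--179.

\bibitem{OZ} R.~O'Donnell, Y.~Zhao. On closeness to $k$-wise uniformity. arXiv:1806.03569.

\bibitem{RR} S.~T.~Rachev, L.~R\"uschendorf. \emph{Mass Transportation Problems}, Vol.~I. Springer, 1998.

\bibitem{RS} V.~R\"odl, J.~Skokan. Regularity lemma for $k$-uniform hypergraphs. \emph{Random Structures Algorithms} 25 (2004), 1--42.

\bibitem{Tao} T.~Tao. A variant of the hypergraph removal lemma. \emph{J. Combin. Theory Ser. A} 113 (2006), 1257--1280; arXiv:math/0503572.

\bibitem{Villani} C.~Villani. \emph{Topics in Optimal Transportation}. Amer. Math. Soc., 2003.

\end{thebibliography}
\end{document}
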